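\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Labe}{\mathcal{L}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Clab}{C^*(\B,\Labe,\theta)}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Simplicity for Boolean dynamical systems]{An elementary proof of the simplicity theorem for $C^*$-algebras of Boolean dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carlsen, Ortega and Pardo showed that the $C^*$-algebra of a countable Boolean dynamical system is simple exactly when the system has no cycle without exits and no nontrivial hereditary and saturated ideal. We give a short proof from the defining relations, valid in any cardinality, which uses no groupoid, topological graph or previous uniqueness theorem.
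\end{abstract}

\maketitle

\section{Introduction}

Cuntz \cite{Cu} proved in 1977 that the algebras $\mathcal{O}_n$ are simple. His method has two steps: average over a circle action, and then remove the terms of nonzero degree by compressing with a well chosen projection. It was carried over to Cuntz-Krieger algebras \cite{CuKr} and to graph $C^*$-algebras (see e.g. \cite{BPRS}). For the labelled graph $C^*$-algebras of Bates and Pask \cite{BPI}, simplicity criteria were obtained in \cite{BPII,JeKi,JePa}, under finiteness assumptions and in the absence of sinks.

Carlsen, Ortega and Pardo \cite{COP} replaced the labelled graph by a Boolean dynamical system $(\B,\Labe,\theta)$. For countable $\B$ and $\Labe$, they proved that $\Clab$ is simple if and only if the system satisfies condition $(L_\B)$ and $\B$ has no nontrivial hereditary and saturated ideal \cite[Theorem 9.16]{COP}. Their proof realizes $\Clab$ both as the algebra of a topological graph \cite{KatsuraI} and as the algebra of the tight groupoid of an inverse semigroup \cite{Exel,ExPa}. It deduces amenability of the groupoid from nuclearity, and then applies the simplicity theorem of \cite{BCFS}. Related criteria for labelled spaces were later given by de Castro and van Wyk \cite{CW}, through partial actions and groupoids, and by Kang \cite{Kang}, through the Cuntz-Krieger uniqueness theorem and the classification of gauge invariant ideals. The most direct proof that we know is due to Carlsen and Kang \cite{CaKa}, who remove countability and also treat a wider class of systems than the one considered here. Their uniqueness theorem is obtained by identifying the algebra with that of a partially defined topological graph, translating $(L_\B)$ into topological freeness, and appealing to Katsura's theory.\vspace{.2truecm}

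The purpose of this note is to prove the theorem of \cite{COP} without any model for the algebra. Apart from basic $C^*$-algebra theory, the only result that we quote is the prime ideal theorem for distributive lattices. We return to Cuntz's method, whose delicate point is that the compression has to preserve the norm of the term of degree zero. We avoid this point by averaging the whole ideal first. The closure of the averaged ideal always contains a nonzero generating projection $p_A$, so the term of degree zero can be taken to be $p_A$, and then \emph{every} nonzero subprojection preserves its norm. Hence the other terms can be removed one at a time, and a term that cannot be removed produces a cycle without exits. For the converse, one family of representations on paths detects the failure of either condition, so we need neither quotient systems nor a description of corners.

Several ingredients are borrowed. Averaging an ideal is a familiar device for crossed products, and the finite-dimensional step of Lemma \ref{core} is Bratteli's argument for ideals of AF algebras \cite{Br}. The descent to the lowest level in that lemma is a combinatorial form of the idea in Kakariadis' proof of the gauge invariant uniqueness theorem \cite{Kak}. Similar manipulations prove the reduction theorems for Leavitt path algebras; the closest one is the purely algebraic theorem of Gon\c{c}alves, Nam and Nam \cite{GNN} for labelled spaces. Lemma \ref{cut} is close to the computation with idempotents in the proof of \cite[Theorem 9.7]{COP}, and Section \ref{sec_paths} is a discrete version of the usual path space representations (cf. \cite{KatsuraIII,deCaKa}). What we contribute is the way of combining them into a short and complete proof.\vspace{.2truecm}

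The note is arranged as follows. In Section \ref{sec_def} we fix the definitions and the rule for multiplying monomials. In Section \ref{sec_paths} we construct the representations which show that both conditions are necessary. In Section \ref{sec_simple} we show that they are sufficient, and obtain the simplicity theorem (Theorem \ref{main}). The Cuntz-Krieger and gauge invariant uniqueness theorems follow as corollaries.

\section{Boolean dynamical systems and their $C^*$-algebras}\label{sec_def}

The definitions in this section are those of \cite{COP}. A \emph{Boolean algebra} $\B$ is a distributive lattice with a least element $\emptyset$ and relative complements $A\setminus B$. It need not have a unit, and we assume that $\B\neq\{\emptyset\}$. An \emph{ideal} of $\B$ is a nonempty subset closed under finite unions and under passing to smaller elements. A \emph{character} is a nonzero Boolean homomorphism $\B\to\{0,1\}$, that is, the indicator function of an ultrafilter. We use the prime ideal theorem in the following form.

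\begin{theor}[{see \cite[Chapter 10]{DP}}]\label{stone}
Let $\He$ be an ideal of $\B$, and let $\G\subseteq\B$ be nonempty, closed under $\cap$ and disjoint from $\He$. Then some character is $1$ on $\G$ and $0$ on $\He$.
\end{theor}

\begin{defi}
A \emph{Boolean dynamical system} $(\B,\Labe,\theta)$ consists of a Boolean algebra $\B$, a set $\Labe$ and Boolean homomorphisms $\theta_a:\B\to\B$, for $a\in\Labe$, such that the image of each $\theta_a$ has a largest element $\Ri_a$.
\end{defi}

The last requirement is called compact range and closed domain in \cite{COP}. We fix such a system from now on. Let $\Labe^*$ be the set of finite words, including the empty word $\varepsilon$. For a nonempty word $\alpha=a_1\cdots a_n$ we write $|\alpha|=n$, $\alpha^\infty=\alpha\alpha\cdots$ and $\theta_\alpha=\theta_{a_n}\circ\cdots\circ\theta_{a_1}$. The image of $\theta_\alpha$ has a largest element $\Ri_\alpha$, and $\Ri_{\alpha\beta}=\theta_\beta(\Ri_\alpha)\subseteq\Ri_\beta$. We put $\theta_\varepsilon=\mathrm{Id}$, and regard $A\subseteq\Ri_\varepsilon$ as always true.

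\begin{defi}
For $A\in\B$, let $\Delta_A=\{a\in\Labe:\theta_a(A)\neq\emptyset\}$.
\begin{enumerate}
\item $A$ is \emph{regular} if $\Delta_B$ is finite and nonempty whenever $\emptyset\neq B\subseteq A$.
\item An ideal $\He$ is \emph{hereditary} if $\theta_a(\He)\subseteq\He$ for all $a\in\Labe$. It is \emph{saturated} if it contains every regular $A$ such that $\theta_a(A)\in\He$ for all $a\in\Delta_A$.
\end{enumerate}
\end{defi}

The ideals $\{\emptyset\}$ and $\B$ are always hereditary and saturated.

\begin{defi}
Let $\alpha$ be a nonempty word, and let $\emptyset\neq A\subseteq\Ri_\alpha$.
\begin{enumerate}
\item $(\alpha,A)$ is a \emph{cycle} if, for every $k\geq0$, the set $\theta_{\alpha^k}(A)$ is nonempty and $B\cap\theta_\alpha(B)\neq\emptyset$ whenever $\emptyset\neq B\subseteq\theta_{\alpha^k}(A)$.
\item The cycle is \emph{without exits} if, for every prefix $\delta a$ of $\alpha^\infty$ with $\delta\in\Labe^*$ and $a\in\Labe$, the set $\theta_\delta(A)$ is regular and $\Delta_{\theta_\delta(A)}=\{a\}$.
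\end{enumerate}
\emph{Condition $(L_\B)$} says that no cycle without exits exists.
\end{defi}

The next observation appears in the proof of \cite[Proposition 9.6]{COP}.

\begin{lem}\label{identity}
If $(\alpha,A)$ is a cycle, then $\theta_\alpha(B)=B$ for every $B\subseteq A$.
\end{lem}

\begin{proof}
Each of the sets $B\setminus\theta_\alpha(B)\subseteq A$ and $\theta_\alpha(B)\setminus B\subseteq\theta_\alpha(A)$ is disjoint from its image under $\theta_\alpha$. Hence both are empty.
\end{proof}

\begin{defi}
$\Clab$ is the universal $C^*$-algebra generated by projections $p_A$, for $A\in\B$, and partial isometries $s_a$, for $a\in\Labe$, subject to:
\begin{enumerate}
\item[(R1)] $p_\emptyset=0$, $p_{A\cap B}=p_Ap_B$ and $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item[(R2)] $p_As_a=s_ap_{\theta_a(A)}$;
\item[(R3)] $s_a^*s_a=p_{\Ri_a}$, and $s_a^*s_b=0$ if $a\neq b$;
\item[(R4)] $p_A=\sum_{a\in\Delta_A}s_ap_{\theta_a(A)}s_a^*$ if $A$ is regular.
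\end{enumerate}
\end{defi}

This algebra exists because the generators have norm at most $1$ in every representation. Its ideals are always understood to be closed and two-sided.

Put $s_\alpha=s_{a_1}\cdots s_{a_n}$, and $s_\varepsilon=1$ in the unitization. By (R2), (R3) and induction, $p_As_\alpha=s_\alpha p_{\theta_\alpha(A)}$, $s_\alpha^*s_\alpha=p_{\Ri_\alpha}$ for $\alpha\neq\varepsilon$, and
\begin{equation}\label{orth}
s_\alpha^*s_\beta=0\quad\text{unless one of $\alpha,\beta$ is a prefix of the other.}
\end{equation}
A \emph{monomial} of \emph{degree} $|\alpha|-|\beta|$ is an element $s_\alpha p_As_\beta^*$ with $A\subseteq\Ri_\alpha$ and $A\subseteq\Ri_\beta$. Monomials satisfy
\begin{equation}\label{prod}
(s_\alpha p_As_\beta^*)(s_{\beta\gamma}p_Bs_\delta^*)=s_{\alpha\gamma}\,p_{\theta_\gamma(A)\cap B}\,s_\delta^*.
\end{equation}
By \eqref{orth}, every nonzero product of two monomials is of this form, or is the adjoint of one of this form. So the monomials are closed under products and adjoints, and their span is dense in $\Clab$. Those of the form $s_\gamma p_As_\gamma^*$ are commuting projections, and they form a set $\E$ closed under products.

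Let $\F_n$ be the linear span of the monomials with $|\alpha|=|\beta|\leq n$. The closure $\F$ of $\bigcup_n\F_n$ is a $C^*$-subalgebra, called the \emph{core}. Let $\Ne$ be the linear span of the monomials of nonzero degree. The universal property gives the strongly continuous \emph{gauge action} $\tau$ of the circle, with $\tau_z(p_A)=p_A$ and $\tau_z(s_a)=zs_a$. The linear contraction
\[
\Phi(x)=\int_{\mathbb{T}}\tau_z(x)\,dz
\]
fixes the monomials of degree zero and annihilates $\Ne$. Therefore
\begin{equation}\label{split}
\Phi(x)\in\F\quad\text{and}\quad x-\Phi(x)\in\overline{\Ne}\qquad\text{for all }x\in\Clab.
\end{equation}
Also, $\Phi(x^*x)\neq0$ if $x\neq0$, as one sees by applying under the integral a state which does not vanish at $x^*x$.

\section{Representations of $(\B,\Labe,\theta)$ on maximal paths}\label{sec_paths}

Fix a hereditary and saturated ideal $\He$, and let $X$ be the set of characters which vanish on $\He$. We make $X$ into a directed graph, with no topology, by drawing an edge labelled $a$ from $\eta$ to $\xi$ whenever $\eta=\xi\circ\theta_a$. If $\xi\in X$, then $\xi\circ\theta_a$ vanishes on $\He$, and it is nonzero if and only if $\xi(\Ri_a)=1$. So $\xi$ receives exactly one edge labelled $a$ if $\xi(\Ri_a)=1$, and none otherwise.

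\begin{lem}\label{emit}
Let $A$ be regular, and let $\eta\in X$ satisfy $\eta(A)=1$. Then $\eta$ emits an edge, and every edge that it emits has its label in $\Delta_A$.
\end{lem}

\begin{proof}
If $\eta=\xi\circ\theta_a$, then $\xi(\theta_a(A))=1$, so $a\in\Delta_A$. To find an edge, put $\G_a=\{\theta_a(B):\eta(B)=1\}$. Suppose that $\G_a$ meets $\He$ for every $a\in\Delta_A$, say $\theta_a(B_a)\in\He$ with $\eta(B_a)=1$. Then the regular set $B=A\cap\bigcap_{a\in\Delta_A}B_a$ lies in $\He$ by saturation, although $\eta(B)=1$. This is impossible, so some $\G_a$ is disjoint from $\He$.

Theorem \ref{stone} now gives $\xi\in X$ such that $\xi(\theta_a(B))=1$ whenever $\eta(B)=1$. If $\eta(B)=0$, we apply this to $A\setminus B$ and get $\xi(\theta_a(B))=0$. Thus $\eta=\xi\circ\theta_a$.
\end{proof}

A \emph{path} is a finite or infinite sequence $\omega=(\xi_0,a_1,\xi_1,a_2,\xi_2,\dots)$ with $\xi_i\in X$ and $\xi_{i-1}=\xi_i\circ\theta_{a_i}$; a single vertex is allowed. It is \emph{maximal} if it is infinite, or if it ends at a vertex which emits no edge. Every vertex is the beginning of a maximal path, and adding or deleting a first edge preserves maximality. Let $\Omega$ be the set of maximal paths, which we identify with the standard basis of $\ell^2(\Omega)$. For $\omega\in\Omega$ beginning at $\xi_0$, define
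\[
P_A\,\omega=\xi_0(A)\,\omega,\qquad
S_a\,\omega=\begin{cases}(\xi_0\circ\theta_a,\,a,\,\omega)&\text{if }\xi_0(\Ri_a)=1,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{rep}
There is a representation $\pi_\He$ of $\Clab$ on $\ell^2(\Omega)$ with $\pi_\He(p_A)=P_A$ and $\pi_\He(s_a)=S_a$. Moreover, $\pi_\He(p_A)=0$ if and only if $A\in\He$.
\end{prop}

\begin{proof}
Relations (R1) and (R2) are immediate on basis vectors. The operator $S_a$ maps the maximal paths with $\xi_0(\Ri_a)=1$ bijectively onto those with first label $a$, and this gives (R3). If $A$ is regular, then by Lemma \ref{emit} every maximal path with $\xi_0(A)=1$ has a first edge, with label in $\Delta_A$. Hence $P_A=P_A\sum_{a\in\Delta_A}S_aS_a^*$, which is (R4) in view of (R2). Finally, $P_A\neq0$ if and only if $\xi(A)=1$ for some $\xi\in X$. By Theorem \ref{stone} with $\G=\{A\}$, this happens if and only if $A\notin\He$.
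\end{proof}

\begin{corol}\label{nonzero}
If $\emptyset\neq A\subseteq\Ri_\gamma$, then $p_A\neq0$ and $s_\gamma p_As_\gamma^*\neq0$.
\end{corol}

\begin{proof}
Take $\He=\{\emptyset\}$, and note that $p_A=s_\gamma^*(s_\gamma p_As_\gamma^*)s_\gamma$.
\end{proof}

The same representation detects cycles without exits.

\begin{prop}\label{kernel}
If $(\alpha,A)$ is a cycle without exits, then $p_A-s_\alpha p_A$ is a nonzero element of the kernel of $\pi_{\{\emptyset\}}$.
\end{prop}

\begin{proof}
The element is nonzero because $\Phi$ sends it to $p_A$. Let $\omega=(\xi_0,a_1,\xi_1,\dots)$ be a maximal path with $\xi_0(A)=1$. We must show that $\pi_{\{\emptyset\}}(s_\alpha)\,\omega=\omega$.

Suppose that $\omega$ has at least $i\geq0$ edges and that $\delta=a_1\cdots a_i$ is a prefix of $\alpha^\infty$. Then $\theta_\delta(A)$ is regular and $\xi_i(\theta_\delta(A))=\xi_0(A)=1$. By Lemma \ref{emit}, $\omega$ has a further edge, whose label is the next letter of $\alpha^\infty$. So $\omega$ is infinite, with labels $\alpha^\infty$.

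Let $n=|\alpha|$ and $k\geq 0$. By Lemma \ref{identity},
\[
\xi_{kn}(B)=\xi_{kn}(\theta_{\alpha^k}(B))=\xi_0(B)\qquad\text{for all }B\subseteq A.
\]
A character which is $1$ at $A$ is determined by its values below $A$, so $\xi_{kn}=\xi_0$. Each vertex of $\omega$ is determined by any later vertex and the labels between them, so $\omega$ has period $n$. Thus, putting the $n$ edges labelled by $\alpha$ in front of $\omega$ gives $\omega$ again.
\end{proof}

\section{Simplicity of $\Clab$}\label{sec_simple}

In this section we show that, under condition $(L_\B)$, every nonzero ideal contains a nonzero projection $p_B$. We need one lemma for the terms of degree zero, and one for the remaining terms.

\subsection{The core}

The first lemma holds for every system.

\begin{lem}\label{core}
If $I$ is a nonzero ideal of $\Clab$, then $\overline{\Phi(I)}$ contains $p_A$ for some $A\neq\emptyset$.
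\end{lem}

\begin{proof}
Put $J=\overline{\Phi(I)}$. Elements of $\F$ can be moved through the integral defining $\Phi$, and likewise $s_a^*\Phi(x)s_b=\Phi(s_a^*xs_b)$. So $J$ is a nonzero ideal of $\F$, and $s_a^*Js_b\subseteq J$ for all $a,b\in\Labe$.

We first show that $J\cap\F_n\neq0$ for some $n$. Given finite sets $K\subseteq\Labe$ and $\Ce\subseteq\B$, let $\Ce_k$ be the finite set of all intersections of sets $\theta_\gamma(C)$, where $C\in\Ce$ and $\gamma$ is a word in $K$ with $|\gamma|\leq k$. Then $\theta_\gamma(\Ce_k)\subseteq\Ce_{k+|\gamma|}$ for every word $\gamma$ in $K$. Hence, by \eqref{prod}, the monomials
\[
s_\alpha p_As_\beta^*\qquad\text{with }\alpha,\beta\in K^k,\quad A\in\Ce_k,\quad 0\leq k\leq n,
\]
span a finite-dimensional $C^*$-algebra. As $K$ and $\Ce$ vary, the union of these algebras is $\F_n$. If $J\cap\F_n=0$ for all $n$, then the quotient map $\F\to\F/J$ is injective, hence isometric, on each of them. It is then isometric on $\F$, which contradicts $J\neq0$.

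Take the least $n$ with $J\cap\F_n\neq0$, and a nonzero $x\in J\cap\F_n$. By (R1) we can write
\[
x=\sum_{i=1}^m c_i\,p_{A_i}+y,
\]
where $m\geq0$, the $A_i$ are nonempty and pairwise disjoint, the scalars $c_i$ are nonzero, and $y$ is a linear combination of monomials with $1\leq|\alpha|=|\beta|\leq n$. If $n=0$, then $y=0$ and $c_1p_{A_1}=p_{A_1}x\in J$. So let $n\geq1$, and let $K$ be a finite set containing the letters which occur in $y$. There are three cases.
\begin{enumerate}
\item \emph{Some $A_i$ contains a nonempty $B$ with $\Delta_B=\emptyset$.} Then $p_Bs_a=0$ for all $a$. So $p_By=0$ and $c_ip_B=p_Bx\in J$.
\item \emph{Some $\Delta_{A_i}$ is infinite.} Choose $a\in\Delta_{A_i}\setminus K$. Then $ys_a=0$, so $c_ip_{\theta_a(A_i)}=s_a^*p_{A_i}xs_a\in J$.
\item \emph{Every $A_i$ is regular.} Enlarge $K$ to contain every $\Delta_{A_i}$, and put $q=\sum_{a\in K}s_as_a^*$. By (R3) and (R4), $x=qxq$, so $s_a^*xs_b\neq0$ for some $a,b\in K$. By \eqref{prod} this element lies in $J\cap\F_{n-1}$, against the choice of $n$.
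\end{enumerate}
Thus one of the first two cases occurs, and the lemma follows.
\end{proof}

\subsection{Monomials of nonzero degree}

Condition $(L_\B)$ enters through the second lemma.

\begin{lem}\label{cut}
Assume condition $(L_\B)$. Let $t$ be a monomial of nonzero degree, and let $0\neq e\in\E$. Then there is $0\neq f\in\E$ with $f\leq e$ and $ftf=0$.
\end{lem}

\begin{proof}
Suppose that $ftf\neq0$ for every nonzero $f\leq e$ in $\E$. Passing to $t^*$ if necessary, we write $t=s_\alpha p_Cs_\beta^*$ with $|\alpha|>|\beta|$. Since $te\neq0$, we may replace $e$ by the nonzero projection $t^*te=(s_\beta p_Cs_\beta^*)e\in\E$. Then, by \eqref{prod},
\[
e=s_\gamma p_As_\gamma^*\qquad\text{with }\gamma=\beta\gamma'\text{ and }\emptyset\neq A\subseteq\theta_{\gamma'}(C),
\]
and $ts_\gamma p_A=s_{\alpha\gamma'}p_A$. As $ete\neq0$ and $|\alpha\gamma'|>|\gamma|$, \eqref{orth} gives $\alpha\gamma'=\gamma\mu$ for a nonempty word $\mu$. Thus
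\[
ts_\gamma p_A=s_{\gamma\mu}p_A\qquad\text{and}\qquad A\subseteq\Ri_{\gamma\mu}\subseteq\Ri_\mu.
\]
We show that $(\mu,A)$ is a cycle without exits.

Let $\delta\in\Labe^*$ and $\emptyset\neq B\subseteq\theta_\delta(A)$, and put $w=s_{\gamma\delta}p_B=s_\gamma p_As_\delta p_B$. Then $ww^*\in\E$ lies below $e$, and it is nonzero by Corollary \ref{nonzero}. Hence
\[
0\neq w^*tw=p_B\,s_{\gamma\delta}^*\,s_{\gamma\mu\delta}\,p_B.
\]
By \eqref{orth}, $\mu\delta=\delta\nu$ for a word $\nu$ with $|\nu|=|\mu|$. The right-hand side is then $p_Bs_\nu p_B=s_\nu p_{\theta_\nu(B)\cap B}$. So, for all such $\delta$ and $B$,
\begin{equation}\label{key}
\mu\delta=\delta\nu\qquad\text{and}\qquad B\cap\theta_\nu(B)\neq\emptyset.
\end{equation}

The first relation gives $\mu^k\delta=\delta\nu^k$ for all $k$. Hence every word $\delta$ with $\theta_\delta(A)\neq\emptyset$ is a prefix of $\mu^\infty$. This applies to $\delta a$ for each $a\in\Delta_B$, and $\Delta_B\neq\emptyset$ by the second relation. So $\Delta_B$ consists exactly of the letter which follows $\delta$ in $\mu^\infty$. By induction on $|\delta|$, for every prefix $\delta a$ of $\mu^\infty$ the set $\theta_\delta(A)$ is nonempty and regular, with $\Delta_{\theta_\delta(A)}=\{a\}$. Finally, for $\delta=\mu^k$ we have $\nu=\mu$, so \eqref{key} shows that $(\mu,A)$ is a cycle. This contradicts $(L_\B)$.
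\end{proof}

\subsection{The simplicity theorem}

We now put the two lemmas together.

\begin{prop}\label{meets}
Assume condition $(L_\B)$. Then every nonzero ideal $I$ of $\Clab$ contains $p_B$ for some $B\neq\emptyset$.
\end{prop}

\begin{proof}
By Lemma \ref{core} there are $A\neq\emptyset$ and $x\in I$ with $\|\Phi(x)-p_A\|<1/2$. By \eqref{split} there is $y\in\Ne$ with $\|x-\Phi(x)-y\|<1/2$. Starting from $e=p_A$, apply Lemma \ref{cut} in turn to each of the finitely many monomials in $y$. We obtain a nonzero $f=s_\gamma p_Bs_\gamma^*\in\E$ with $f\leq p_A$ and $fyf=0$. Then
\[
\|fxf-f\|=\|f(x-p_A-y)f\|<1.
\]
So the image of $f$ in $\Clab/I$ is a projection of norm less than $1$. Hence $f\in I$, and $p_B=s_\gamma^*fs_\gamma\in I$.
\end{proof}

\begin{theor}[{cf. \cite[Theorem 9.16]{COP}}]\label{main}
For a Boolean dynamical system $(\B,\Labe,\theta)$ of any cardinality, the following are equivalent:
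\begin{enumerate}
\item $\Clab$ is simple.
\item Condition $(L_\B)$ holds, and $\B$ has no hereditary and saturated ideals other than $\{\emptyset\}$ and $\B$.
\end{enumerate}
\end{theor}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\He\neq\B$ be a hereditary and saturated ideal. By Proposition \ref{rep}, $\pi_\He$ is nonzero, so it is injective. It annihilates $p_A$ for every $A\in\He$, so $\He=\{\emptyset\}$ by Corollary \ref{nonzero}. In particular $\pi_{\{\emptyset\}}$ is injective, and Proposition \ref{kernel} gives $(L_\B)$.

$(2)\Rightarrow(1)$. Let $I$ be a nonzero ideal, and put $\He=\{A\in\B:p_A\in I\}$. This is an ideal of $\B$ by (R1). It is hereditary because $p_{\theta_a(A)}=s_a^*p_As_a$, and saturated by (R4). By Proposition \ref{meets}, $\He\neq\{\emptyset\}$, so $\He=\B$. Thus $I$ contains every $p_A$ and every $s_a=s_ap_{\Ri_a}$, whence $I=\Clab$.
\end{proof}

The uniqueness theorems were not used above, and they follow from what we have proved.

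\begin{corol}
Let $\pi$ be a $*$-homomorphism from $\Clab$ to a $C^*$-algebra, with $\pi(p_A)\neq0$ for all $A\neq\emptyset$. If condition $(L_\B)$ holds, or if $\ker\pi$ is gauge invariant, then $\pi$ is injective.
\end{corol}

\begin{proof}
Let $I=\ker\pi$. In the first case $I=0$ by Proposition \ref{meets}. In the second case $\overline{\Phi(I)}\subseteq I$, so $I=0$ by Lemma \ref{core}.
\end{proof}

\end{document}
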